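\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Decay for damped Klein--Gordon equations]{A short proof of decay for damped Klein--Gordon equations on manifolds of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that on manifolds with cylindrical and subconic ends, damped Klein--Gordon waves decay exponentially under the Geometric Control Condition and logarithmically under the Network Control Condition. We reprove both theorems by integration by parts, without pseudodifferential operators or Morse functions. The proof applies to every manifold of bounded geometry.
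\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the two decay theorems of Wang \cite{Wan20} for the damped Klein--Gordon equation \eqref{eq:KG}. They are Theorem \ref{thm:exp}, which gives exponential decay when the damping has a uniformly positive average along geodesics (Definition \ref{def:GCC}), and Theorem \ref{thm:log}, which gives logarithmic decay when well-damped balls are relatively dense (Definition \ref{def:NCC}). The simplification comes from two explicit formulas: a family of Carleman weights in Lemma \ref{lem:weights}, and a lift of high frequency waves to the unit sphere bundle in Lemma \ref{lem:lift}.

\subsection{Geometric setting}
Throughout, $(M,g)$ is a connected $n$-dimensional Riemannian manifold without boundary and of \emph{bounded geometry}: its injectivity radius is positive, and the curvature tensor and each of its covariant derivatives are bounded. Such a manifold is complete. We write $d$ for the distance, $\Delta\ge0$ for the Laplace--Beltrami operator, and $C_b^\infty(M)$ for the functions with bounded covariant derivatives of every order. Unlabelled norms and inner products are those of $L^2$.

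\begin{example}
The manifolds of \cite{Wan20} have bounded geometry by hypothesis. They are further assumed to be bounded perturbations of a model with finitely many cylindrical or subconic ends, an assumption that we do not need. Hyperbolic space, and any Riemannian cover of a closed manifold, are therefore allowed as well.
\end{example}

\subsection{Damped Klein--Gordon equations}
Fix $a\in C_b^\infty(M)$ with $a\ge0$, and consider
\begin{equation}\label{eq:KG}
(\partial_t^2+a\partial_t+\Delta+1)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Put $\Lambda=(1+\Delta)^{1/2}$ and $H^s=\dom\Lambda^s$. Give $\cH=H^1\times L^2$ the norm $\|(u,v)\|_\cH^2=\|\Lambda u\|^2+\|v\|^2$. The operator
\[
A(u,v)=(v,-\Lambda^2u-av),\qquad \dom A=H^2\times H^1,
\]
is a bounded perturbation of a skew-adjoint operator, and
\begin{equation}\label{eq:diss}
\Re\langle A(u,v),(u,v)\rangle_\cH=-\int_Ma|v|^2 .
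\end{equation}
It thus generates a contraction semigroup, and \eqref{eq:KG} is solved by $(u,\partial_tu)=e^{tA}(u_0,u_1)$. The energy is $E(u,t)=\frac12\|e^{tA}(u_0,u_1)\|_\cH^2$.

For compact manifolds, exponential decay under geometric control is due to Rauch and Taylor \cite{RT74} and to Bardos, Lebeau and Rauch \cite{BLR92}. Logarithmic decay for any nontrivial damping is due to Lebeau \cite{Leb96} and Burq \cite{Bur98}.

In the noncompact case, Burq and Joly \cite{BJ16} formulated the two uniform conditions below and proved both decay rates on $\R^n$. Wang \cite{Wan20} extended their results to cylindrical and subconic ends; see also the exposition \cite{Wan24}. More recently Deleporte, Lagac\'e and Rouveyrol \cite{DLR26} proved a spectral inequality for thick sets under a bound on the sectional curvature, using the propagation of smallness theorem of Logunov and Malinnikova. Spectral inequalities imply logarithmic decay, as in Burq and Moyano \cite{BM23}. So \cite{DLR26} offers another route to Theorem \ref{thm:log}, in greater generality but through a much deeper result.

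Let $SM$ be the unit sphere bundle, and $\gamma_{x,\eta}$ the geodesic with initial data $(x,\eta)\in SM$.

\begin{definition}[Geometric Control Condition]\label{def:GCC}
This condition holds if there are $T,\alpha>0$ such that
\[
\frac1T\int_0^Ta(\gamma_{x,\eta}(t))\,dt\ge\alpha\qquad\text{for all }(x,\eta)\in SM.
\]
\end{definition}

In \cite{Wan20} geodesics are run at speed two, which only rescales $T$.

\begin{theorem}[Exponential decay of energy]\label{thm:exp}
Under the Geometric Control Condition there are $C,c>0$ such that $\|e^{tA}\|_{\cH\to\cH}\le Ce^{-ct}$ for $t\ge0$. In particular $E(u,t)\le C^2e^{-2ct}E(u,0)$.
\end{theorem}

Geodesics matter only at high frequency. A bounded range of frequencies is handled by unique continuation, for which the following weaker hypothesis is enough.

\begin{definition}[Network Control Condition]\label{def:NCC}
This condition holds if there are $Z\subset M$ and $L,\omega,\beta>0$ such that $d(x,Z)\le L$ for all $x\in M$, and $a(x)\ge2\beta$ whenever $d(x,Z)<\omega$.
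\end{definition}

\begin{theorem}[Logarithmic decay of energy]\label{thm:log}
Under the Network Control Condition, for each $k\ge1$ there is $C_k$ such that
\[
\|e^{tA}(u_0,u_1)\|_\cH\le\frac{C_k}{(\log(2+t))^k}\,\|(u_0,u_1)\|_{H^{k+1}\times H^k},\qquad t\ge0.
\]
\end{theorem}

As in \cite{BJ16,Wan20}, both theorems are deduced from resolvent bounds. We depart from those papers in two places.

The first is the choice of Carleman weights. In \cite{Wan20} these are built from Morse and trigonometric functions, separately on each type of end and on the compact core. Their critical points are moved into the damped set by diffeomorphisms, and the pieces are matched by cutoffs. We use instead the functions
\[
\psi_y(x)=d(y,Z)+\tfrac12d(x,y)^2
\]
from the Hopf--Lax formula, and integrate a local estimate over $y\in M$. We keep the principle that the errors of one weight can be absorbed by another, larger weight. It is due to Burq \cite{Bur98} for two weights and to Wang \cite{Wan20} for finitely many. For our family it comes down to the triangle inequality.

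The second is the high frequency estimate, which \cite{Wan20} proves with a uniform semiclassical calculus and a G\aa rding inequality. We replace a wave $u$ of frequency $1/h$ by the function $w=(1-ihX)^Nu$ on $SM$, where $X$ is the geodesic vector field and $N$ is large but fixed. Green's formula then shows that $|w|^2$ is nearly invariant under the geodesic flow. Positive lifts built from differential operators were used by Wolpert \cite{Wol01} and Lindenstrauss \cite{Lin01} on hyperbolic surfaces, following Zelditch \cite{Zel87}, and they are the model for ours. Those constructions rely on the group $\mathrm{SL}_2(\R)$, whereas the Ricci identity is enough here.

Beyond textbook material, including the facts on bounded geometry recalled in Appendix \ref{app}, we quote only the two abstract semigroup theorems that \cite{Wan20} also quotes. Section \ref{sec:local} proves the local Carleman estimate and Section \ref{sec:weights} makes it global. Theorems \ref{thm:exp} and \ref{thm:log} are proved in Sections \ref{sec:exp} and \ref{sec:log}.

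\section{Local Carleman estimates}\label{sec:local}

The following estimate and its proof by multipliers are classical; see \cite{FI96,Ler19}. We give the computation to show that the constants are uniform.

\begin{lemma}[Local Carleman estimate]\label{lem:local}
Given $K\ge1$, there are $\lambda,C>0$, depending only on $K$ and $n$, with the following property. Let $\psi$ be a smooth real function on an open set $O\subset M$, with $|\nabla\psi|\ge\frac14$ and $|\nabla^j\psi|\le K$ for $0\le j\le4$. Put $\phi=e^{-\lambda\psi}$. Then
\[
\int e^{2\tau\phi}\bigl(u^2+|\nabla u|^2\bigr)\le C\int e^{2\tau\phi}|(\Delta-V)u|^2
\]
for all $V\in\R$, all $\tau\ge C(1+|V|^{1/2})$ and all real $u\in C_c^\infty(O)$.
\end{lemma}

\begin{proof}
1. Take $\lambda=16(2K+1)$ and $q=(2K+1)\lambda\phi$. Since $\nabla^2\phi=\lambda\phi(\lambda\,d\psi\otimes d\psi-\nabla^2\psi)$, we have
\begin{equation}\label{eq:convex}
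2\nabla^2\phi+qg\ge\lambda\phi\,g,\qquad(2\nabla^2\phi-qg)(\nabla\phi,\nabla\phi)\ge\lambda\phi|\nabla\phi|^2 .
\end{equation}
Both $\phi$ and $|\nabla\phi|$ are bounded below by a positive constant.

2. Put $v=e^{\tau\phi}u$ and $f=e^{\tau\phi}(\Delta-V)u$. Then $f=Pv+\tau Qv$, where
\[
Pv=\Delta v-(\tau^2|\nabla\phi|^2+V)v,\qquad Qv=2\nabla\phi\cdot\nabla v-(\Delta\phi)v .
\]
Integration by parts gives
\begin{align*}
\langle Pv,Qv\rangle&=\int2\nabla^2\phi(\nabla v,\nabla v)+\bigl(2\tau^2\nabla^2\phi(\nabla\phi,\nabla\phi)-\tfrac12\Delta^2\phi\bigr)v^2,\\
\langle Pv,qv\rangle&=\int q|\nabla v|^2+\bigl(\tfrac12\Delta q-\tau^2q|\nabla\phi|^2-qV\bigr)v^2 .
\end{align*}
Adding these and using \eqref{eq:convex}, we get
\[
\langle Pv,Qv+qv\rangle\ge c\|\nabla v\|^2+\bigl(c\tau^2-C(1+|V|)\bigr)\|v\|^2 .
\]
On the other hand,
\[
4\tau\langle Pv,Qv+qv\rangle\le\|Pv+\tau(Qv+qv)\|^2=\|f+\tau qv\|^2\le2\|f\|^2+C\tau^2\|v\|^2 .
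\]
Hence $\|\nabla v\|^2+\tau^2\|v\|^2\le C\tau^{-1}\|f\|^2$ once $\tau$ exceeds a large multiple of $1+|V|^{1/2}$. The lemma follows because $e^{\tau\phi}|\nabla u|\le|\nabla v|+C\tau|v|$.
\end{proof}

\section{Construction of Carleman weights}\label{sec:weights}

Assume the Network Control Condition, and define
\[
\ell(x)=d(x,Z),\qquad m(x)=\ell(x)-\tfrac12,\qquad\psi_y(x)=\ell(y)+\tfrac12d(x,y)^2 .
\]
The Carleman weight is largest where $\psi_y$ is smallest. The next lemma says that, for $x$ away from $Z$, the dominant weights have their centre $y$ at distance about $1$ from $x$. At such $x$ they are neither critical nor cut off.

\begin{lemma}[Comparison of weights]\label{lem:weights}
\leavevmode
\begin{enumerate}
\item[(a)] If $|d(x,y)-1|\ge\frac12$, then $\psi_y(x)\ge m(x)+\frac18$.
\item[(b)] If $\ell(x)\ge1$, there is a ball of radius $\frac1{40}$ all of whose points $y$ satisfy $|d(x,y)-1|<\frac12$ and $\psi_y(x)\le m(x)+\frac1{16}$.
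\end{enumerate}
\end{lemma}

\begin{proof}
From $\ell(y)\ge\ell(x)-d(x,y)$ we get $\psi_y(x)\ge m(x)+\frac12(d(x,y)-1)^2$, which gives (a). For (b), follow a shortest geodesic from $x$ to $\overline Z$ for unit time, to a point $y_*$. Then $\ell(y_*)=\ell(x)-1$. For $y\in B(y_*,\frac1{40})$ we have $|d(x,y)-1|<\frac1{40}$ and
\[
\psi_y(x)\le\ell(x)-1+\tfrac1{40}+\tfrac12\bigl(\tfrac{41}{40}\bigr)^2\le m(x)+\tfrac1{16}.\qedhere
\]
\end{proof}

\begin{proposition}[Global Carleman estimate]\label{prop:global}
Let $\Omega=\{\ell<\omega\}$. There is $C$ such that, for all $V\in\R$ and $u\in H^2$,
\[
\|u\|\le e^{C(1+|V|^{1/2})}\bigl(\|(\Delta-V)u\|+\|u\|_{L^2(\Omega)}\bigr).
\]
\end{proposition}

\begin{proof}
Multiplying $g$ by a constant changes the statement only through the value of $C$. We may therefore assume that $\omega\ge2$, and that the radius $r_0$ of Appendix \ref{app} exceeds $2$. We may also take $u$ real and in $C_c^\infty(M)$. Write $f=(\Delta-V)u$ and $G=u^2+|\nabla u|^2$.

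1. On the annulus $\frac14<d(\cdot,y)<2$, the function $\psi_y$ satisfies the hypotheses of Lemma \ref{lem:local}, with $K$ independent of $y$. Take $\lambda$ and $\tau$ as in that lemma, and set
\[
W(s)=\exp(2\tau e^{-\lambda s}).
\]
This is a decreasing function, with $W\ge1$ and $W(\psi_y)\le e^{2\tau}$. Fix $\chi\in C_c^\infty((\frac14,2))$ equal to $1$ on $[\frac12,\frac32]$, and apply the lemma to $\chi(d(\cdot,y))u$. The terms in which the cutoff is differentiated are $O(G^{1/2})$, and they are supported where Lemma \ref{lem:weights}(a) applies. So
\[
\int_{|d(x,y)-1|<1/2}W(\psi_y)\,G\,dx\le C\int_{d(x,y)<2}\bigl(e^{2\tau}f^2+W(m+\tfrac18)\,G\bigr)\,dx .
\]

2. Integrate over $y\in M$ and exchange the integrals. Balls of radius $2$ have volume bounded above, and balls of radius $\frac1{40}$ have volume bounded below. Lemma \ref{lem:weights}(b) therefore gives
\[
\int_{\ell\ge1}W(m+\tfrac1{16})\,G\le Ce^{2\tau}\|f\|^2+C\int_MW(m+\tfrac18)\,G .
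\]
Since $-\frac12\le m\le L$, there are $c,C>0$ with
\[
W(m+\tfrac18)\le e^{-c\tau}W(m+\tfrac1{16}),\qquad W(m+\tfrac1{16})\le e^{C\tau}.
\]
Add $\int_{\ell<1}W(m+\frac1{16})G$ to both sides and absorb the integral containing $W(m+\frac18)$. With $\tau$ equal to a large fixed multiple of $1+|V|^{1/2}$, we obtain
\begin{equation}\label{eq:almost}
\|u\|^2\le e^{C\tau}\Bigl(\|f\|^2+\int_{\ell<1}G\Bigr).
\end{equation}

3. The Lipschitz function $\zeta=\min\{1,(2-\ell)_+\}$ equals $1$ on $\{\ell<1\}$ and vanishes outside $\Omega$. The identity
\[
\int\zeta^2|\nabla u|^2=\int\zeta^2u(f+Vu)-2\int\zeta u\,\nabla\zeta\cdot\nabla u
\]
and the Cauchy--Schwarz inequality give $\int_{\ell<1}G\le C\|f\|^2+C(1+|V|)\|u\|_{L^2(\Omega)}^2$. Insert this in \eqref{eq:almost}.
\end{proof}

We shall apply this to wave packets, that is, to elements of the spectral subspaces
\[
\cW(\mu,\delta)=\operatorname{Ran}\mathbf 1_{[\mu-\delta,\mu+\delta]}(\Lambda),\qquad\mu\ge0,\quad0<\delta\le1 .
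\]
Say that \emph{frequency $\mu$ is $\delta$-observed} if
\[
\|au\|\ge\delta\|u\|\qquad\text{for all }u\in\cW(\mu,\delta).
\]
This property is preserved when $\delta$ is decreased.

\begin{corollary}[Estimate at all frequencies]\label{cor:all}
Under the Network Control Condition there is $C>0$ such that every frequency $\mu\ge0$ is $e^{-C(1+\mu)}$-observed.
\end{corollary}

\begin{proof}
Take $V=\mu^2-1$, so that $\Delta-V=\Lambda^2-\mu^2$. For $u\in\cW(\mu,\delta)$, Proposition \ref{prop:global} gives
\[
\|u\|\le e^{C_0(1+\mu)}\bigl(\delta(2\mu+1)\|u\|+(2\beta)^{-1}\|au\|\bigr).
\]
Take $\delta=e^{-C(1+\mu)}$ with $C$ large, and absorb the first term on the right.
\end{proof}

\section{Exponential decay of energy}\label{sec:exp}

\begin{remark}\label{rem:GN}
The Geometric Control Condition implies the Network Control Condition. Indeed, every point lies within distance $T$ of $Z=\{a\ge\alpha\}$, and by uniform continuity $a\ge\alpha/2$ within some fixed distance of $Z$.
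\end{remark}

We use the following criterion \cite{Gea78,Pru84,Hua85}.

\begin{theorem}[Gearhart--Pr\"uss--Huang]\label{thm:GPH}
Let $A$ generate a contraction semigroup on a Hilbert space. If $(A-i\mu)^{-1}$ exists and is bounded uniformly in $\mu\in\R$, then $\|e^{tA}\|\le Ce^{-ct}$ for some $C,c>0$.
\end{theorem}

The passage from wave packets to the resolvent is a known device; see \cite{RTTT05,CPSST23}. Here is the version we need.

\begin{lemma}[From wave packets to the resolvent]\label{lem:resolvent}
Let $\mu\in\R$. If frequency $|\mu|$ is $\delta$-observed, then $A-i\mu$ is invertible and $\|(A-i\mu)^{-1}\|\le C\delta^{-4}$, where $C$ depends only on $\|a\|_\infty$.
\end{lemma}

\begin{proof}
By complex conjugation we may assume $\mu\ge0$. Let $U=(u,v)\in\dom A$ and $F=(f_1,f_2)=(A-i\mu)U$. The functions $z_\pm=v\pm i\Lambda u$ satisfy
\[
i(\pm\Lambda-\mu)z_\pm=f_2\pm i\Lambda f_1+av .
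\]
The right side has norm at most $\varepsilon:=2\|F\|_\cH+\|av\|$. Let $z$ be the orthogonal projection of $z_+$ onto $\cW(\mu,\delta)$. As $\Lambda\ge1$, the spectral theorem gives $\|z_-\|\le\varepsilon$ and $\|z_+-z\|\le\varepsilon/\delta$. Since $z=2v-z_--(z_+-z)$, it follows that
\[
\delta\|z\|\le\|az\|\le C\varepsilon/\delta,\qquad\text{and so}\qquad\|U\|_\cH\le\|z_+\|+\|z_-\|\le C\varepsilon\delta^{-2}.
\]
By \eqref{eq:diss}, $\|av\|^2\le\|a\|_\infty\|F\|_\cH\|U\|_\cH$. Hence $\|U\|_\cH\le C\delta^{-4}\|F\|_\cH$.

The spectrum of $A$ lies in the closed left half-plane. If it contained $i\mu$, that point would be on its boundary and thus be an approximate eigenvalue, which the last bound excludes.
\end{proof}

It remains to observe high frequencies with a fixed $\delta$. We work on $SM$ with the measure $dx\,d\eta$, where $d\eta$ is the uniform probability measure on each fibre. Functions on $M$ are regarded as functions on $SM$; this preserves $L^2$ norms. The horizontal gradient $\nabla^H$ differentiates in $x$ while $\eta$ is moved by parallel transport. The horizontal Laplacian is $\Delta^H$, and $X=\eta\cdot\nabla^H$ generates the geodesic flow. Their elementary properties are in Appendix \ref{app}. Set
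\[
D=-ihX,\qquad I(q)=\int_{\mathbb S^{n-1}}q(\eta_1)\,d\eta\quad\text{for a polynomial }q=q(t).
\]
The operator $D$ is symmetric. It multiplies a Euclidean plane wave $e^{ix\cdot\xi/h}$ by $\eta\cdot\xi$. So, for $|\xi|=1$, a polynomial in $D$ that is peaked at $1$ selects the directions $\eta$ close to $\xi$.

\begin{lemma}[Polynomial lift]\label{lem:lift}
Fix a real polynomial $p$ with $I(p^2)=1$. Let $h,\delta\in(0,1]$ and $\kappa=h+\delta$. For $u\in\cW(1/h,\delta)$ with $\|u\|=1$, put $w=p(D)u$. Then
\begin{align}
\|(h^2\Delta^H-1)w\|&=O(h\kappa),\label{eq:quasi}\\
\|w\|^2&=1+O(\kappa),\label{eq:mass}\\
\|(-ih\nabla^H-\eta)w\|^2&=2I\bigl((1-t)p^2\bigr)+O(\kappa),\label{eq:direction}\\
\langle aw,w\rangle&=O(\|au\|+h),\label{eq:damp}
\end{align}
with constants depending only on $p$, $a$ and $(M,g)$.
\end{lemma}

\begin{proof}
Each $v\in\cW(1/h,\delta)$ is smooth, and by \eqref{eq:sob} and the spectral theorem
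\begin{equation}\label{eq:packet}
\|h^k\nabla^kv\|\le C_k\|v\|,\qquad\|(h^2\Delta-1)v\|\le2h\kappa\|v\| .
\end{equation}
Moreover $\Delta$ preserves $\cW(1/h,\delta)$. By \eqref{eq:tensor}, $X^kv=\nabla^kv(\eta,\dots,\eta)$, so $\|D^kv\|\le C_k\|v\|$. These bounds also justify the integrations by parts below.

1. For an orthonormal basis $(e_j)$ of $T_xM$, formula \eqref{eq:tensor} gives
\[
X^k\Delta u-\Delta^HX^ku=\sum_j\bigl[\nabla^{k+2}u(e_j,e_j,\eta,\dots,\eta)-\nabla^{k+2}u(\eta,\dots,\eta,e_j,e_j)\bigr].
\]
By the Ricci identity \eqref{eq:ricci} and by \eqref{eq:packet}, this has norm $O(h^{-k})$. Therefore
\[
(h^2\Delta^H-1)w=p(D)(h^2\Delta-1)u+O_{L^2}(h^2),
\]
and \eqref{eq:quasi} follows from \eqref{eq:packet}.

2. We claim that for every polynomial $q$,
\begin{equation}\label{eq:moments}
\langle q(D)u,u\rangle=I(q)+O(\kappa).
\end{equation}
It suffices to take $q=t^k$. For odd $k$, both $\langle D^ku,u\rangle$ and $I(t^k)$ vanish by the symmetry $\eta\mapsto-\eta$. Let $k=2l$. For a symmetric $2l$-tensor $\Theta$, the mean of $\Theta(\eta,\dots,\eta)$ over the sphere is $I(t^{2l})$ times the complete trace of $\Theta$. Indeed, this holds for $\Theta=\xi^{\otimes2l}$ by rotation invariance, and such tensors span. Apply this to the symmetrisation of $\nabla^{2l}u$. By \eqref{eq:ricci} and \eqref{eq:packet},
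\[
\int_{S_xM}D^{2l}u\,d\eta=I(t^{2l})(h^2\Delta)^lu+O_{L^2}(h^2)=I(t^{2l})\,u+O_{L^2}(h\kappa).
\]
Pairing with $u$ proves \eqref{eq:moments}.

The choice $q=p^2$ gives \eqref{eq:mass}. Green's formula \eqref{eq:green} and \eqref{eq:quasi} give $\|h\nabla^Hw\|^2=\|w\|^2+O(\kappa)$. Consequently
\[
\|(-ih\nabla^H-\eta)w\|^2=\|h\nabla^Hw\|^2-2\langle Dw,w\rangle+\|w\|^2=2\langle(1-D)w,w\rangle+O(\kappa),
\]
and \eqref{eq:moments} with $q=(1-t)p^2$ gives \eqref{eq:direction}.

3. Since $|D^ja|\le C_jh^j$, the Leibniz rule gives $aw=p(D)(au)+O_{L^2}(h)$. Thus $\langle aw,w\rangle=\langle au,p(D)^2u\rangle+O(h)$, which proves \eqref{eq:damp}.
\end{proof}

\begin{proposition}[High frequency estimate]\label{prop:high}
Under the Geometric Control Condition there is $\delta_0\in(0,1]$ such that every frequency $\mu\ge1/\delta_0$ is $\delta_0$-observed.
\end{proposition}

\begin{proof}
1. We use the standard escape function, as in \cite{BJ16,Wan20} but without exponentiating it:
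\[
b(x,\eta)=\int_0^T\Bigl(1-\frac tT\Bigr)a(\gamma_{x,\eta}(t))\,dt .
\]
It is smooth and bounded, and integration by parts in $t$ gives
\begin{equation}\label{eq:escape}
a+Xb=\frac1T\int_0^Ta(\gamma_{x,\eta}(t))\,dt\ge\alpha .
\end{equation}
A unit horizontal variation of $(x,\eta)$ produces a Jacobi field $J$ with $|J(0)|=1$ and $J'(0)=0$. As the curvature is bounded, $|J(t)|\le e^{Ct}$. Hence $|\nabla^Hb|\le B$ for some constant $B$.

2. Let $p=c_N(1+t)^N$, normalised so that $I(p^2)=1$. As $N\to\infty$, the probability measure $p(\eta_1)^2d\eta$ concentrates at the point $\eta_1=1$, so $I((1-t)p^2)\to0$. Fix $N$ so large that
\[
B\sqrt{2I\bigl((1-t)p^2\bigr)}\le\alpha/2 .
\]

3. Take $u$ and $w$ as in Lemma \ref{lem:lift}. By Green's formula,
\[
\langle(h^2\Delta^H-1)w,bw\rangle=\int_{SM}b\bigl(|h\nabla^Hw|^2-|w|^2\bigr)+h\langle h\nabla^Hw,w\nabla^Hb\rangle .
\]
The left side is $O(h\kappa)$ by \eqref{eq:quasi}, and the integral on the right is real. Taking imaginary parts, we find
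\[
\Re\langle-ih\nabla^Hw,w\nabla^Hb\rangle=O(\kappa).
\]
Subtract this from $\langle(Xb)w,w\rangle=\langle\eta w,w\nabla^Hb\rangle$, and use \eqref{eq:mass} and \eqref{eq:direction}:
\[
\langle(Xb)w,w\rangle\le B\|w\|\,\|(-ih\nabla^H-\eta)w\|+O(\kappa)\le\alpha/2+O(\sqrt\kappa).
\]
Together with \eqref{eq:escape}, \eqref{eq:mass} and \eqref{eq:damp}, this yields
\[
\alpha\le\alpha/2+C\sqrt\kappa+C\|au\| .
\]
So $\|au\|$ is bounded below by a positive constant once $\kappa=h+\delta$ is small enough. Taking $h=1/\mu$ and $\delta=\delta_0$ small proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Proposition \ref{prop:high} covers $\mu\ge1/\delta_0$. Remark \ref{rem:GN} and Corollary \ref{cor:all} cover $0\le\mu\le1/\delta_0$. Hence all frequencies are $\delta$-observed for a single $\delta>0$. Apply Lemma \ref{lem:resolvent} and Theorem \ref{thm:GPH}.
\end{proof}

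\section{Logarithmic decay of energy}\label{sec:log}

The criterion here is \cite[Th\'eor\`eme 3]{Bur98}; see also \cite{BD08}.

\begin{theorem}[Burq]\label{thm:Burq}
Let $A$ generate a contraction semigroup on a Hilbert space. Suppose that $(A-i\mu)^{-1}$ exists and has norm at most $Ce^{C|\mu|}$ for all $\mu\in\R$. Then for each integer $k\ge1$,
\[
\|e^{tA}(1-A)^{-k}\|\le C_k(\log(2+t))^{-k},\qquad t\ge0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Corollary \ref{cor:all} and Lemma \ref{lem:resolvent} verify the hypothesis of Theorem \ref{thm:Burq}. Since $a\in C_b^\infty(M)$, the operator $A$ is bounded from $H^{j+1}\times H^j$ to $H^j\times H^{j-1}$ for each integer $j\ge1$. Thus $(1-A)^k$ is bounded from $H^{k+1}\times H^k$ to $\cH$, and the estimate follows for integer $k$. Interpolation in the scale $H^s=\dom\Lambda^s$ gives it for the other values of $k$.
\end{proof}

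\appendix
\section{Analysis on manifolds of bounded geometry}\label{app}

We use two standard consequences of bounded geometry; see \cite{Shu92,Eic07} and \cite[Chapter 7]{Tri92}.

First, there is $r_0>0$, smaller than the injectivity radius, such that in normal coordinates on $B(y,r_0)$ the metric, its inverse and their derivatives of each order are bounded independently of $y$. In these coordinates $d(x,y)^2=|x|^2$, so the covariant derivatives of $d(\cdot,y)^2$ are uniformly bounded on $B(y,r_0)$. For fixed $r<r_0$, the volume of $B(y,r)$ lies between two positive constants.

Second, for each integer $k\ge0$ the space $C_c^\infty(M)$ is dense in $H^k$, and
\begin{equation}\label{eq:sob}
C_k^{-1}\|\Lambda^ku\|\le\sum_{j\le k}\|\nabla^ju\|\le C_k\|\Lambda^ku\| .
\end{equation}

We also need that $\nabla^ku$ is symmetric up to terms with two fewer derivatives. For any permutation $\sigma$ of its arguments, pointwise,
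\begin{equation}\label{eq:ricci}
|\nabla^ku-\sigma\nabla^ku|\le C_k\sum_{j\le k-2}|\nabla^ju| .
\end{equation}
Indeed, by the Ricci identity, exchanging two adjacent derivatives produces a term $\nabla^i(R*\nabla^{k-2-i}u)$, where $R$ is the curvature tensor and $*$ denotes a sum of contractions. Expand it by the Leibniz rule, and note that adjacent transpositions generate all permutations.

Finally we record the horizontal calculus on $SM$. Given $(x,\eta)\in SM$ and a unit vector $e\in T_xM$, let $\eta_e(t)$ be the parallel transport of $\eta$ along $\gamma_{x,e}$. For a smooth function $F$ on $SM$ put $F_e(t)=F(\gamma_{x,e}(t),\eta_e(t))$. With $(e_j)$ an orthonormal basis of $T_xM$, define
\[
\nabla^HF=\sum_jF_{e_j}'(0)\,e_j,\qquad\Delta^HF=-\sum_jF_{e_j}''(0),\qquad XF=F_\eta'(0)=\eta\cdot\nabla^HF .
\]
If $F=\Theta(\eta,\dots,\eta)$ for a tensor field $\Theta$, the definition of the covariant derivative gives
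\begin{equation}\label{eq:tensor}
e\cdot\nabla^HF=(\nabla_e\Theta)(\eta,\dots,\eta),\qquad\Delta^HF=-\sum_j(\nabla^2_{e_j,e_j}\Theta)(\eta,\dots,\eta).
\end{equation}
For smooth $F,G$ on $SM$ we have
\begin{equation}\label{eq:green}
\langle\Delta^HF,G\rangle=\langle\nabla^HF,\nabla^HG\rangle,\qquad\langle XF,G\rangle=-\langle F,XG\rangle,
\end{equation}
provided that $F$, $G$ and the derivatives displayed are in $L^2$. To see this, note that parallel transport preserves $d\eta$. Hence the vector fields $\int\overline G\,\nabla^HF\,d\eta$ and $\int F\overline G\,\eta\,d\eta$ on $M$ have divergences
\[
\int\bigl(\nabla^HF\cdot\nabla^H\overline G-\overline G\,\Delta^HF\bigr)\,d\eta\qquad\text{and}\qquad\int X(F\overline G)\,d\eta .
\]
On a complete manifold, an integrable divergence of an integrable vector field has integral zero: test against $\min\{1,(2-d(\cdot,x_0)/r)_+\}$ and let $r\to\infty$. This proves \eqref{eq:green}.

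\end{document}
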